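\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Tilt}{\operatorname{Tilt}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\gfd}{\operatorname{gfd}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
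\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bg}{\bar{\mathfrak{g}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mX}{\mathbb{X}}

\begin{document}

\title[Group schemes for higher Verlinde categories]{The group schemes of the higher Verlinde categories of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Newton attached to a reductive group $G$ in characteristic $p$ a sequence of tensor categories $\Ver_{p^n}(G)$, and asked for the affine group schemes in $\Ver_{p^n}$ of which they are the representation categories. The answer was known for $n=1$. We determine these group schemes for all $n$. For $G$ semisimple and $p$ larger than the Coxeter number, the group scheme is the product of the centre of $G$ and the group of infinitesimal automorphisms of a Lie algebra $\bg$ in $\Ver_{p^n}$. The coordinate algebra of the second factor is the full symmetric algebra of $\bg^*$.
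\end{abstract}

\maketitle

\section{Introduction}

\subsection{Group schemes in higher Verlinde categories}

Let $k$ be an algebraically closed field of characteristic $p>0$. By a theorem of Deligne \cite{De}, a tensor functor $\cC\to\cV$ between symmetric tensor categories realises $\cC$ as a category of representations of an affine group scheme in $\cV$. In characteristic $p$ the basic targets are the higher Verlinde categories $\Ver_{p^n}$ of \cite{BE, BEO, Co1}. They are abelian envelopes of quotients of the category of tilting modules for $SL_2$, so they come with functors
$$\Sigma:\Tilt SL_2\to\Ver_{p^n}.$$

Every finite symmetric tensor category over $k$ is now known to have a tensor functor to some $\Ver_{p^n}$ \cite{CF, OA}, and the categories $\Ver_{p^n}$ have the properties needed for algebraic geometry \cite{Co2, CFNO}. These results guarantee that the group schemes exist and behave well, but do not identify them. For $n=1$ this can be done with the Harish-Chandra pairs of Venkatesh \cite{Ve}.

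\subsection{A problem of Newton}

Let $G$ be a connected reductive group with Coxeter number $h$, and assume that $p\ge\max(h,2h-4)$. Newton \cite{Ne} constructed tensor categories $\Ver_{p^n}(G)$, which are the semisimple categories of \cite{GK, GM} when $n=1$ and the categories $\Ver_{p^n}$ when $G=SL_2$. Restriction to a principal $SL_2$ induces a tensor functor $\Ver_{p^n}(G)\to\Ver_{p^n}$. Hence
$$\Ver_{p^n}(G)\;\simeq\;\Rep(\bG,\varepsilon)$$
for an affine group scheme $\bG$ in $\Ver_{p^n}$, in notation recalled in Section~\ref{sec:tc}.

For $n=1$, with $G$ simple and $p>h$, the group scheme $\bG$ was described by Coulembier, Etingof and Newton \cite[\S3.3]{CEN}, using \cite{Ve}. Its description for $n\ge2$ is posed as an open problem in the introduction of \cite{Ne}. We solve this problem for all $n$ and all $G$ as above.

Let $\Phi$ be the left Kan extension of $\Sigma$ to all rational $SL_2$-modules. For a Lie algebra $\bg$ in $\Ver_{p^n}$, let $\Aut(\bg)_{\inf}$ be the functor which sends a commutative algebra $A$ to the group of automorphisms of the Lie algebra $A\otimes\bg$ over $A$ that are the identity modulo a nilpotent ideal of $A$.

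\begin{theorem}
(Theorem \ref{thm:coord}, Proposition \ref{prop:SL}, Theorem \ref{thm:main}) Let $n\ge1$.
\begin{enumerate}
\item There is an isomorphism of Hopf algebras $\cO(\bG)\cong\Phi(k[G])$, where the principal $SL_2$ acts on $k[G]$ by conjugation.
\item If $G=SL_m$, then $\bG$ is the special linear group of the image in $\Ver_{p^n}$ of the natural representation.
\item Let $G$ be semisimple with centre $Z$, let $p>h$, and let $\bg$ be the image in $\Ver_{p^n}$ of the Lie algebra of $G$. Then there are isomorphisms of group schemes and of algebras
$$\bG\;\cong\;Z\times\Aut(\bg)_{\inf}\qquad\text{and}\qquad\cO(\bG)\;\cong\;k[Z]\otimes\Sym\bg^*.$$
\end{enumerate}
\end{theorem}

Parts (2) and (3) together cover all simply connected simple groups, and the general case reduces to these (Remark~\ref{rem:reduce}). Part (3) is the main result. It shows that, for $G$ of adjoint type, $\Ver_{p^n}(G)$ can be defined from the Lie algebra $\bg$ alone. It also shows that $\cO(\bG)$ is then a free commutative algebra, although it has finite length. For $G=SL_2$ the theorem describes the fundamental group of $\Ver_{p^n}$.

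We do not use Harish-Chandra pairs. We show instead that the class functions on an adjoint group become constant in $\cO(\bG)$ up to nilpotents. This allows us to turn an equivariant map $G\to\operatorname{Lie}G$, which is merely \'etale at the identity, into a global system of coordinates on $\bG$.

Several ingredients come from earlier work. Maps $G\to\operatorname{Lie}G$ of this kind were used by Bardsley and Richardson \cite{BR}. The device of making a module tilting by tensoring it with a Steinberg module was applied to abelian envelopes in \cite{BEO, CEH, Co1}, and Newton extends $\Sigma$ to the modules which become tilting after tensoring with $St_{n-1}$. We need an extension to modules with a good filtration, which is only right exact. Finally, automorphism group schemes of Lie algebras with non-degenerate Killing form in $\Ver_p$ are studied in \cite{SSL}.

\subsection{Structure of the article}
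Section~\ref{sec:prel} fixes notation and states the results that we quote. In Section~\ref{sec:coord} we construct $\Phi$ and prove parts (1) and (2) of the theorem. In Section~\ref{sec:structure} we prove part (3), and compute the graded Frobenius--Perron dimension of $\Sym\bg^*$ when $p\ge2h-1$.

\section{Preliminaries}\label{sec:prel}

\subsection{Tensor categories and group schemes}\label{sec:tc}
A tensor category is a $k$-linear abelian rigid symmetric monoidal category with $\End(\unit)=k$ whose objects have finite length. A tensor functor is an exact $k$-linear symmetric monoidal functor. Tensoring with a non-zero object of a tensor category is exact and faithful.

Let $\cV$ be a tensor category. By an algebra in $\cV$ we mean a commutative algebra in $\Ind\cV$. The free algebra on an object $Y$ is $\Sym Y$. An affine group scheme $\bK$ in $\cV$ is a functor from algebras to groups represented by a Hopf algebra $\cO(\bK)$. Its representations in $\cV$ form a tensor category $\Rep\bK$.

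Let $F:\cD\to\cV$ be a $k$-linear symmetric monoidal functor, with $\cD$ rigid and essentially small. We write $\Aut^\otimes(F)$ for the functor which sends $A$ to the group of $A$-linear monoidal automorphisms of $D\mapsto A\otimes F(D)$. It is an affine group scheme, with
\begin{equation}\label{eq:coend}
\cO(\Aut^\otimes(F))\;=\;\int^{D\in\cD}F(D)^*\otimes F(D).
\end{equation}
All coends are $k$-linear. The fundamental group $\pi(\cV)=\Aut^\otimes(\id_\cV)$ acts canonically on each object of $\cV$, which gives a homomorphism $\varepsilon:\pi(\cV)\to\Aut^\otimes(F)$.

For a homomorphism $\varepsilon:\pi(\cV)\to\bK$, let $\Rep(\bK,\varepsilon)\subset\Rep\bK$ be the full subcategory of representations whose pullback along $\varepsilon$ is the canonical action. By \cite[Th\'eor\`eme~8.17]{De}, a tensor functor $\omega:\cC\to\cV$ induces an equivalence
\begin{equation}\label{eq:Deligne}
\cC\;\simeq\;\Rep(\Aut^\otimes(\omega),\varepsilon).
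\end{equation}

\subsection{Good filtrations}\label{sec:good}
Let $H$ be a connected reductive group. We call a finite dimensional $H$-module \emph{good} if it has a filtration by costandard modules $\nabla(\lambda)$. It is tilting if it and its dual are good. An arbitrary rational module is called good if it is a directed union of finite dimensional good submodules. We use the following standard facts, see \cite[II.4 and II.E]{Ja} and \cite[\S1.5]{BBM}.
\begin{enumerate}
\item[(a)] Tensor products of good modules are good. If $T$ is tilting and $M$ is good, then $\Ext^1_H(T,M)=0$.
\item[(b)] A finite dimensional module $M$ is good if and only if it has a finite resolution $0\to U_s\to\cdots\to U_0\to M\to0$ by tilting modules. All kernels in such a resolution are good.
\item[(c)] The functor $K^b(\Tilt H)\to D^b(\Rep H)$ is an equivalence.
\item[(d)] The $H\times H$-module $k[H]$ is good.
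\end{enumerate}
The good filtration dimension $\gfd M$ of a finite dimensional module is the least $d\ge0$ such that $\Ext^i_H(\Delta(\lambda),M)=0$ for all Weyl modules $\Delta(\lambda)$ and all $i>d$. It is zero precisely for good modules, and tensoring with a good module does not increase it \cite[\S3]{FP}.

\subsection{The categories \texorpdfstring{$\Ver_{p^n}(G)$}{Ver(G)}}\label{sec:Ver}
From now on we fix $n\ge1$ and put
$$N=p^n,\qquad q=e^{\pi i/N},\qquad\cV=\Ver_{p^n}.$$
We write $L_i$, $\nabla_i$ and $T_i$ for the simple, costandard and indecomposable tilting $SL_2$-modules of highest weight $i$. We recall the following from \cite[\S3 and \S4]{BEO}. The symmetric monoidal functor $\Sigma$ is full. Its kernel consists of the morphisms which factor through a sum of modules $T_i$ with $i\ge N-1$, and it is faithful on tilting modules with all weights less than $N-1$. The category $\cV$ is finite, with indecomposable projective objects $\Sigma(T_i)$ for $p^{n-1}-1\le i<N-1$. Frobenius--Perron dimensions, which are positive on non-zero objects, are given by
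\begin{equation}\label{eq:FP}
\FPdim\Sigma(U)=(\ch U)(q).
\end{equation}

Let $G$ be connected reductive, with character lattice $\mX$, roots $R$ and Weyl group $W$. Let $h$ be the largest Coxeter number of a component of $R$. \emph{We assume throughout that $p\ge\max(h,2h-4)$.} Fix a principal homomorphism $\phi:SL_2\to G$ as in \cite{Ne}. Its restriction to the diagonal torus is the sum $2\rho^\vee$ of the positive coroots.

\begin{theorem}\label{thm:Newton}\cite[Theorem~1]{Ne}
Restriction along $\phi$ preserves tilting modules. Put
$$F=\Sigma\circ\phi^*:\Tilt G\to\cV.$$
There is a tensor category $\Ver_{p^n}(G)$, finite if $G$ is semisimple, which is the abelian envelope of $\Tilt G/\ker F$. That is, for any tensor category $\cC$, restriction is an equivalence from the category of exact $k$-linear monoidal functors $\Ver_{p^n}(G)\to\cC$ to the category of faithful $k$-linear monoidal functors $\Tilt G/\ker F\to\cC$. The functor $F$ extends to a tensor functor $\omega:\Ver_{p^n}(G)\to\cV$.
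\end{theorem}

For $G=SL_2$ we take $\phi=\id$, so that $\omega=\id_\cV$. We regard $G$-modules as $SL_2$-modules through $\phi$. By (b), good modules stay good.

\section{The coordinate algebra}\label{sec:coord}

\subsection{Extension of \texorpdfstring{$\Sigma$}{Sigma} to good modules}

\begin{definition}
For a rational $SL_2$-module $M$, put
$$\Phi(M)\;=\;\int^{U\in\Tilt SL_2}\Hom_{SL_2}(U,M)\otimes\Sigma(U)\;\in\;\Ind\cV.$$
\end{definition}

The functor $\Phi$ is $k$-linear and commutes with directed unions. By the Yoneda lemma it agrees with $\Sigma$ on tilting modules.

\begin{remark}
The object $\Phi(M)$ can be written down concretely. Let $P$ be a tilting module with $\Sigma(P)$ projective. The functor $\Hom(\Sigma(P),-)$ commutes with the coend. Since $\Sigma$ is full, it follows that $\Hom(\Sigma(P),\Phi(M))$ is the quotient of $\Hom_{SL_2}(P,M)$ by the maps which factor through a sum of modules $T_i$ with $i\ge N-1$.
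\end{remark}

Let $H$ be a connected reductive group. We call an additive functor from good $H$-modules to $\Ind\cV$ \emph{admissible} if it commutes with directed unions and sends short exact sequences of finite dimensional good modules to right exact sequences.

\begin{lemma}\label{lem:test}
A natural transformation between admissible functors which is invertible on tilting modules is invertible.
\end{lemma}
\begin{proof}
It suffices to consider a finite dimensional good module $M$. Take a resolution as in (b). Since its kernels are good, an admissible functor $\Theta$ satisfies $\Theta(M)=\operatorname{coker}(\Theta(U_1)\to\Theta(U_0))$.
\end{proof}

\begin{prop}\label{prop:Phi}
The restriction of $\Phi$ to good modules is admissible and symmetric monoidal.
\end{prop}
\begin{proof}
By (a), each $\Hom_{SL_2}(U,-)$ is exact on short exact sequences of good modules. Coends are right exact, so $\Phi$ is admissible. The maps
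$$\Hom(U,M)\otimes\Hom(U',M')\to\Hom(U\otimes U',M\otimes M')$$
and the monoidal structure of $\Sigma$ give a lax symmetric monoidal structure
$$\Phi(M)\otimes\Phi(M')\to\Phi(M\otimes M').$$
This morphism is invertible when $M$ and $M'$ are tilting. By (a), both sides are admissible in each variable, so we can apply Lemma~\ref{lem:test} to one variable after the other.
\end{proof}

\subsection{Reconstruction}

Under conjugation $k[G]$ is a good module, by (d) and (a), and its Hopf algebra structure is equivariant. By Proposition~\ref{prop:Phi},
$$B:=\Phi(k[G])$$
is a Hopf algebra in $\cV$. We \emph{define} $\bG$ to be the corresponding affine group scheme. For $T\in\Tilt G$, applying $\Phi$ to the coaction $T\to T\otimes k[G]$ makes $F(T)$ a representation of $\bG$. This is natural in $T$ and compatible with tensor products, so it gives a homomorphism $\bG\to\Aut^\otimes(F)$.

\begin{theorem}\label{thm:coord}
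The homomorphisms $\bG\to\Aut^\otimes(F)\leftarrow\Aut^\otimes(\omega)$ are isomorphisms. Consequently $\cO(\pi(\cV))=\Phi(k[SL_2])$ and
$$\Ver_{p^n}(G)\simeq\Rep(\bG,\varepsilon),$$
where $\varepsilon$ is obtained by applying $\Phi$ to $\phi^*:k[G]\to k[SL_2]$. If $G$ is semisimple, then $B$ has finite length.
\end{theorem}
\begin{proof}
We start with the first homomorphism. For a good $G\times G$-module $M$ and $T\in\Tilt G$, put $M_T=\Hom_{1\times G}(T,M)$. This is a module for the first copy of $G$. The functor $M\mapsto M_T$ is exact on good modules by (a), and it sends $\nabla(\lambda)\boxtimes\nabla(\mu)$ to a sum of copies of $\nabla(\lambda)$. Hence $M_T$ is good, and
$$\Theta(M)=\int^{T\in\Tilt G}\Phi(M_T)\otimes F(T)$$
is an admissible functor of $M$. So is $\Phi(M)$, where $SL_2$ acts diagonally. The evaluation maps $M_T\boxtimes T\to M$ induce a natural morphism $\Theta(M)\to\Phi(M)$.

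Every tilting module for $G\times G$ is a sum of modules $M=T'\boxtimes T''$ with $T',T''\in\Tilt G$. For such $M$ the morphism is the Yoneda isomorphism
$$F(T')\otimes\int^T\Hom_G(T,T'')\otimes F(T)\;\xrightarrow{\sim}\;F(T')\otimes F(T'').$$
By Lemma~\ref{lem:test} it is invertible for all good $M$. Now take $M=k[G]$. Then $M_T=T^*$, and evaluation is the matrix coefficient map. We find that the coactions on the objects $F(T)$ induce an isomorphism $\int^TF(T)^*\otimes F(T)\to B$. By \eqref{eq:coend}, this says that $\bG\to\Aut^\otimes(F)$ is an isomorphism.

For the second homomorphism, let $\bK$ be any affine group scheme in $\cV$. A homomorphism $\bK\to\Aut^\otimes(F)$ is the same as a monoidal lift of $F$ along the forgetful functor $\Rep\bK\to\cV$, and likewise for $\omega$. So we must show that each lift of $F$ extends to a unique lift of $\omega$.

A lift of $F$ has the same kernel as $F$. By Theorem~\ref{thm:Newton} it extends to an exact monoidal functor $\Ver_{p^n}(G)\to\Rep\bK$. The composite to $\cV$ extends $F$, so it is canonically isomorphic to $\omega$, and transport of structure gives a lift of $\omega$. Suppose that two lifts of $\omega$ agree on $\Tilt G$. The identity on $\Tilt G$ extends to a monoidal isomorphism between them. The underlying automorphism of $\omega$ restricts to the identity of $F$, so it is the identity. Hence the two lifts are equal.

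The equivalence now follows from \eqref{eq:Deligne}. The description of $\pi(\cV)$ is the case $G=SL_2$. The description of $\varepsilon$ holds because the coaction of $k[SL_2]$ on $T$ is the composite of the coaction of $k[G]$ with $\phi^*$. Finally, if $G$ is semisimple then $\Ver_{p^n}(G)$ has a projective generator $P$, and \eqref{eq:coend} shows that $\cO(\Aut^\otimes(\omega))$ is a quotient of $\omega(P)^*\otimes\omega(P)$.
\end{proof}

\begin{remark}\label{rem:reduce}
The assignment $G\mapsto\bG$ preserves products, by Proposition~\ref{prop:Phi}, and sends a torus to itself. A central subgroup scheme $Z'\subset G$ is diagonalisable, so it grades $k[G]$, and hence $B$, by its character group. The component of degree zero in $B$ is $\Phi(k[G/Z'])$. Every $G$ is a central quotient of a product of a torus and simply connected simple groups, so it suffices to describe $\bG$ for the latter. If $G$ is such a group, then $p>h$ or $G=SL_p$, since the Coxeter numbers outside type $A$ are not prime.
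\end{remark}

\subsection{Example: special linear groups}

Let $G=SL_m$, so that $m=h\le p$. Let $E$ be the natural module and put $Y=F(E)=\Sigma(T_{m-1})$. Choose $G$-maps $\iota:k\to E^{\otimes m}$ and $\tau:E^{\otimes m}\to k$ such that $\iota\tau=\sum_{\sigma\in S_m}\operatorname{sgn}(\sigma)\sigma$. The group scheme $GL(Y)$ sends $A$ to the group of $A$-linear automorphisms of $A\otimes Y$. We define $SL(Y)\subset GL(Y)$ to be the stabiliser of $F(\iota):\unit\to Y^{\otimes m}$.

\begin{prop}\label{prop:SL}
The action on $Y$ is an isomorphism $\bG\to SL(Y)$. In particular, the fundamental group of $\Ver_{p^n}$ is $SL(\Sigma(T_1))$.
\end{prop}
\begin{proof}
For $i<m$ the module $\wedge^iE$ is a summand of $E^{\otimes i}$. So every indecomposable tilting module is a summand of a tensor power of $E$, and $\bG=\Aut^\otimes(F)\to SL(Y)$ is injective on points. If $m=N$ then $Y=0$ and both groups are trivial, so assume that $m<N$. For surjectivity we must show that $F(f)$ is $SL(Y)$-equivariant for each $G$-map $f:E^{\otimes a}\to E^{\otimes b}$.

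First, $F(\iota)$ and $F(\tau)$ are non-zero. For $m<p$ this follows from $\tau\iota=m!$. For $m=p$ we have $n\ge2$, and it follows because the $SL_2$-weights of $E^{\otimes p}$ are at most $p(p-1)<N-1$. Since $\unit$ is simple, $F(\iota)$ is a monomorphism and $F(\tau)$ is an epimorphism. Both $F(\iota)$ and $F(\iota)F(\tau)$ are equivariant, so $F(\tau)$ is equivariant too.

The action of the scheme-theoretic centre shows that $f=0$ unless $a\equiv b\pmod m$. If $a=b+cm$ with $c\ge0$, then $(\id\otimes\iota^{\otimes c})f$ is an endomorphism of $E^{\otimes a}$, hence a linear combination of permutations \cite{DP}. Its image under $F$ is therefore equivariant. As $F(\id\otimes\iota^{\otimes c})$ is an equivariant monomorphism, $F(f)$ is equivariant. If $b=a+cm$, we argue in the same way with $f(\id\otimes\tau^{\otimes c})$.
\end{proof}

\section{The structure of the group scheme}\label{sec:structure}

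In this section $G$ is semisimple and $p>h$. We write $Z$ for its centre and $\fg$ for its Lie algebra.

\subsection{The Lie algebra \texorpdfstring{$\bg$}{g}}\label{sec:Lie}
The prime $p$ is odd and divides neither $|W|$ nor the index of connection. So $Z$ is a finite group of order prime to $p$, and $\fg$ does not depend on the isogeny type. The Killing form $\kappa$ of $\fg$ is non-degenerate \cite[I.4.8]{SS}. Thus $\fg$ is a self-dual sum of Weyl modules, and so it is tilting. We obtain a Lie algebra
$$\bg=F(\fg)\in\cV$$
and a homomorphism $\Ad:\bG\to\Aut(\bg)$. The $SL_2$-weights of $\fg$ are $0$ and $2\hgt\alpha$ for $\alpha\in R$. They are even and at most $2h-2\le2p-4$.

Define a $G$-map $\pr:\End_k(\fg)\to\fg$ by $\kappa(\pr\delta,y)=\tr(\delta\circ\ad y)$. Then $\pr\circ\ad=\id$. The morphism
$$\ell:G\to\fg,\qquad\ell(x)=\pr(\Ad x-1),$$
is equivariant for conjugation, sends $1$ to $0$, and has differential $\id_\fg$ at $1$. Applying $\Phi$ to $\ell^*:\fg^*\to k[G]$ gives a morphism $\bg^*\to B$, and hence an algebra morphism
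$$\bar\ell:\Sym\bg^*\to B.$$

\begin{theorem}\label{thm:main}
\mbox{}
\begin{enumerate}
\item If $G$ is of adjoint type, then $\bar\ell$ is an isomorphism.
\item If $G$ is of adjoint type, then $\Ad$ is an isomorphism from $\bG$ to $\Aut(\bg)_{\inf}$. It identifies $\varepsilon$ with the canonical action of $\pi(\cV)$ on $\bg$.
\item In general $\bG\cong Z\times\Aut(\bg)_{\inf}$. The first component of $\varepsilon$ is the projection $\pi(\cV)\to\{\pm1\}$ given by the case $G=SL_2$, followed by $\phi$.
\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{sec:sym} to \ref{sec:centre}. We first show that $\Phi$ sends $k[\fg]$ to $\Sym\bg^*$ (Proposition~\ref{prop:sym}), and that class functions vanishing at $1$ become nilpotent in $B$ (Proposition~\ref{prop:nil}). We then prove the three parts in turn.

\subsection{Symmetric powers}\label{sec:sym}
The functor $\Phi$ need not preserve arbitrary cokernels, so its compatibility with symmetric powers requires a proof. For Newton's extension of $\Sigma$, comparisons of this kind for symmetric and exterior powers are made in \cite{Ne, Co2, CFNO}, where the Koszul complex is also used. Here we need all degrees, and we must allow a term of that complex which is not known to be good.

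\begin{lemma}\label{lem:gfd}
If all weights of a finite dimensional $SL_2$-module $M$ are less than $p(d+1)$, then $\gfd M\le d$.
\end{lemma}
\begin{proof}
We may assume that $M=L_i$, and we use induction on $d$. If $d=0$ then $L_i=\nabla_i$. In general, by the linkage principle, a composition factor $L_j$ of $\nabla_i/L_i$ has $j<i$ and $j+1\equiv\pm(i+1)\pmod{2p}$. This forces $\lfloor j/p\rfloor<\lfloor i/p\rfloor$. Hence $\gfd(\nabla_i/L_i)\le d-1$, and so $\gfd L_i\le d$.
\end{proof}

\begin{lemma}\label{lem:wedge}
If $m$ is even and $m\le2p-4$, then $\gfd(\wedge^iT_m)\le i-3$ for all $i\ge3$.
\end{lemma}
\begin{proof}
For $i<p$ the module $\wedge^iT_m$ is a summand of $T_m^{\otimes i}$, so it is tilting. If $m<p$ then $\dim T_m\le p$, and the remaining exterior powers are trivial or zero.

Now let $m>p$, so that $p\ge5$. Then $\ch T_m=\ch\nabla_{2a}+\ch\nabla_{2b}$, where $2a=m$, $a+b=p-1$ and $b\ge1$. In particular $\dim T_m=2p$, and $\wedge^iT_m\cong(\wedge^{2p-i}T_m)^*$ is tilting for $p<i\le2p$. It remains to treat $i=p$. Each weight of $\wedge^pT_m$ is at most the sum of the positive weights of $T_m$. Since $ab\ge p-2$, this sum is
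$$a(a+1)+b(b+1)\;=\;p(p-1)-2ab\;\le\;p^2-3p+4\;<\;p(p-2).$$
Lemma~\ref{lem:gfd} gives $\gfd(\wedge^pT_m)\le p-3$.
\end{proof}

\begin{prop}\label{prop:sym}
Let $U$ be a tilting $SL_2$-module whose weights are even and at most $2p-4$. Then $\Sym U$ is good, and the canonical algebra morphism $\Sym\Sigma(U)\to\Phi(\Sym U)$ is an isomorphism. In particular this holds for $U=\fg^*$.
\end{prop}
\begin{proof}
By (a) and Proposition~\ref{prop:Phi}, the statement passes to direct sums. So let $U=T_m$ and put $Y=\Sigma(U)$. We use induction on the degree $j$, the cases $j\le1$ being clear. For $j\ge2$ consider the exact Koszul complex with terms
$$K_i=\wedge^iU\otimes\Sym^{j-i}U,\qquad0\le i\le j.$$
By induction $K_1$ and $K_2$ are good, and by Lemma~\ref{lem:wedge} we have $\gfd K_i\le i-3$ for $i\ge3$.

Let $C_i$ be the image of $K_{i+1}\to K_i$. The exact sequences $0\to C_{i+1}\to K_{i+1}\to C_i\to0$ give
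$$\gfd C_i\le\max(\gfd K_{i+1},\;\gfd C_{i+1}-1).$$
By descending induction, $\gfd C_i\le i-2$ for $i\ge2$. So $C_2$ is good, and then the same inequality shows that $C_1$ and $C_0=\Sym^jU$ are good.

Since $\Phi$ is admissible, $\Phi(K_2)\to\Phi(K_1)\to\Phi(\Sym^jU)\to0$ is exact. By monoidality and the induction hypothesis, the first arrow is the natural morphism
$$\wedge^2Y\otimes\Sym^{j-2}Y\to Y\otimes\Sym^{j-1}Y.$$
Its cokernel is $\Sym^jY$.
\end{proof}

\subsection{Class functions}
Assume that $G$ is of adjoint type, so that $\mX=\mZ R$. Let $J=k[G]^G$ be the algebra of class functions, and let $\fn\subset J$ be the ideal of those which vanish at $1$. Restriction to a maximal torus identifies $J$ with $k\otimes\mZ[\mX]^W$ \cite[\S6]{St}.

An element $f\in J$ is an equivariant map $k\to k[G]$, so it gives $\bar f=\Phi(f)\in\Hom(\unit,B)$. The map $f\mapsto\bar f$ is a homomorphism of $k$-algebras, and $\Phi$ sends multiplication by $f$ to multiplication by $\bar f$. We also write $\bar f$ for the image of an element $f\in\mZ[\mX]^W$.

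\begin{prop}\label{prop:nil}
We have $\bar f^{\,N}=0$ for all $f\in\fn$. Hence a power of $\fn$ acts on $B$ by zero.
\end{prop}
\begin{proof}
Write $\chi(\lambda)$ for the Weyl character of $\lambda\in\mX$. For $s\ge1$, let $d_s:\mZ[\mX]\to\mathbb{C}$ be the ring homomorphism with $d_s(e^\lambda)=\exp(2\pi i\langle\lambda,\rho^\vee\rangle/p^s)$. By \eqref{eq:FP} we have $\FPdim F(T)=d_n(\ch T)$ for $T\in\Tilt G$. Weyl's character formula gives
\begin{equation}\label{eq:Weyl}
d_s(\chi(\lambda))=\prod_{\alpha>0}\frac{\sin(\pi\langle\lambda+\rho,\alpha^\vee\rangle/p^s)}{\sin(\pi\langle\rho,\alpha^\vee\rangle/p^s)},
\end{equation}
where the denominators are non-zero because $0<\langle\rho,\alpha^\vee\rangle<p$.

\emph{Step 1: tilting characters.}
Let $W_p=W\ltimes p\mZ R$, and let $C$ be the set of weights in the open fundamental alcove for its dot action. Then $0\in C$. For $\nu\in C$, define an additive map $m_\nu:\mZ[\mX]^W\to\mZ$ by $m_\nu(\chi(w\cdot\nu))=\operatorname{sgn}(w)$ for $w\in W_p$, and $m_\nu(\chi(\lambda))=0$ for $\lambda\notin W_p\cdot\nu$. For a tilting module $T$, the number $m_\nu(\ch T)$ is the multiplicity of the indecomposable tilting module $T(\nu)$ as a summand of $T$, see \cite{AP, GM} or \cite[II.E.12]{Ja}. So the common kernel of the $m_\nu$ is spanned by the characters $\ch T(\mu)$ with $\mu\notin C$.

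The function $\lambda\mapsto d_1(\chi(\lambda))$ is alternating for the dot action of $W_p$. Hence $d_1=\sum_{\nu\in C}d_1(\chi(\nu))\,m_\nu$ on $\mZ[\mX]^W$, and therefore
\begin{equation}\label{eq:negl}
d_1(\ch T(\mu))=0\qquad\text{for }\mu\notin C.
\end{equation}

Let $f=\sum_\beta c_\beta e^\beta\in\mZ[\mX]^W$, and put $f(1)=\sum_\beta c_\beta$. Then $\sum_\beta c_\beta e^{p\beta}=\sum_\beta c_\beta\chi(p\beta)$. Translation by $p\beta$ is an element of $W_p$ of sign $1$, so $\sum_\beta c_\beta e^{p\beta}-f(1)$ is killed by all $m_\nu$. We conclude that
\begin{equation}\label{eq:fp}
f^p-f(1)\;\equiv\;\sum_{\mu\notin C}b_\mu\ch T(\mu)\pmod p,\qquad\text{for certain }b_\mu\in\mZ.
\end{equation}

\emph{Step 2: for dominant $\mu\notin C$, the image of $(\ch T(\mu))^{p^{n-1}}$ in $\Hom(\unit,B)$ is zero.}
Let $M=T(\mu)^{(n-1)}$ be the Frobenius twist. Its character is congruent to $(\ch T(\mu))^{p^{n-1}}$ modulo $p$. Let $St$ be the Steinberg module of highest weight $(p^{n-1}-1)\rho$, which is a tilting $G$-module as $p$ is odd. By \eqref{eq:Weyl} we have $F(St)\ne0$. The module $M\otimes St$ is tilting by \cite[II.3.19]{Ja}, and \eqref{eq:negl} gives
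$$\FPdim F(M\otimes St)=d_1(\ch T(\mu))\,d_n(\ch St)=0.$$
So $F(M\otimes St)=0$.

By (c), there is a bounded complex $T^\bullet$ of tilting modules isomorphic to $M$ in $D^b(\Rep G)$. Again by (c), the complex $T^\bullet\otimes St$ is homotopy equivalent to $M\otimes St$. Hence $F(T^\bullet)\otimes F(St)$ is contractible. Since $F(St)\neq0$, it follows that $F(T^\bullet)$ is an exact complex of representations of $\bG$.

The character of a representation $Y$ of $\bG$ is the composite $\unit\to Y^*\otimes Y\to B$. Like any trace in a tensor category, it is additive in short exact sequences. For $Y=F(T)$ it equals $\overline{\ch T}$. Therefore
$$\overline{\ch M}=\sum_i(-1)^i\,\overline{\ch T^i}=0.$$

\emph{Step 3.}
Raising \eqref{eq:fp} to the power $p^{n-1}$ and using Step 2 gives $(\bar f-f(1))^N=0$ for all $f\in\mZ[\mX]^W$. The elements $f-f(1)$ span $\fn$ over $k$, and taking $N$-th powers is additive. This proves the first claim. The second follows because the ideal $\fn$ is finitely generated.
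\end{proof}

\subsection{Coordinates}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Proposition~\ref{prop:sym}, we can identify $\bar\ell$ with the image under $\Phi$ of $\ell^*:\Sym\fg^*\to k[G]$. Let $\fm\subset k[G]$ be the maximal ideal of $1$. Since $\ell$ is \'etale at $1$, the map $\ell^*$ induces an isomorphism $\Sym^{<a}\fg^*\to k[G]/\fm^a$ for every $a$. Thus $\ell^*$ is injective, and we have decompositions of $G$-modules
\begin{equation}\label{eq:split}
k[G]\;=\;\ell^*(\Sym^{<a}\fg^*)\oplus\fm^a.
\end{equation}
As $\Phi$ is additive, $\bar\ell$ is a split monomorphism on each $\Sym^{<a}\bg^*$. So $\bar\ell$ is a monomorphism.

For surjectivity, let $\iota:M\to k[G]$ be the inclusion of a finite dimensional $G$-submodule. The images of the morphisms $\Phi(\iota)$ exhaust $B$, so it suffices to show that $\Phi(\iota)$ factors through $\bar\ell$. By Proposition~\ref{prop:nil} there is $b\ge1$ such that $\fn^b$ acts on $B$ by zero. We claim that
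\begin{equation}\label{eq:AR}
\Hom_G(M,\fm^a)\;\subset\;\fn^b\Hom_G(M,k[G])\qquad\text{for }a\gg0.
\end{equation}

Consider the finitely generated graded algebra $\cR=\bigoplus_{a\ge0}\fm^a$. By the theorems of Nagata and Haboush \cite{Na, Ha}, applied to $\cR\otimes\Sym M^*$, the algebra $\cR^G$ is finitely generated and $\Hom_G(M,\cR)$ is a finitely generated module over it. Choose homogeneous generators of both, all of degree at most $d$ for some $d\ge1$. An element of $\Hom_G(M,\fm^a)$ is a linear combination of products of algebra generators with one module generator. If $a\ge d(b+1)$, then each product contains at least $b$ algebra generators of positive degree. These lie in $\fm\cap J=\fn$, which proves \eqref{eq:AR}.

For such $a$, use \eqref{eq:split} to write $\iota=\ell^*\iota'+\iota''$, where $\iota':M\to\Sym^{<a}\fg^*$ and $\iota'':M\to k[G]$ are $G$-maps and $\iota''$ takes values in $\fm^a$. By \eqref{eq:AR} we have $\iota''=\sum_jf_j\iota_j$, with $f_j\in\fn^b$ and $\iota_j\in\Hom_G(M,k[G])$. Thus $\Phi(\iota'')=\sum_j\bar f_j\,\Phi(\iota_j)=0$, and $\Phi(\iota)=\bar\ell\circ\Phi(\iota')$.
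\end{proof}

Since $\ell(1)=0$, the isomorphism $\bar\ell$ identifies $\Sym^{>0}\bg^*$ with the augmentation ideal of $B$. As $B$ has finite length, we obtain the following.

\begin{corollary}\label{cor:inf}
If $G$ is of adjoint type, the augmentation ideal of $B$ is nilpotent.
\end{corollary}

\subsection{Automorphisms of \texorpdfstring{$\bg$}{g}}
We use the classical argument of Zassenhaus that derivations are inner when the Killing form is non-degenerate, written as an identity of morphisms. We keep the notation $\pr$ for $F(\pr):\bg\otimes\bg^*\to\bg$. For $Y\in\Ind\cV$, a morphism $\delta:\bg\to Y\otimes\bg$ then gives $\pr\delta:\unit\to Y\otimes\bg$.

\begin{lemma}\label{lem:der}
If $\delta:\bg\to Y\otimes\bg$ is a derivation with $\pr\delta=0$, then $\delta=0$.
\end{lemma}
\begin{proof}
We first work in $\fg$. For $\delta\in\End_k(\fg)$ and $a\in\fg$, put $(\partial\delta)(a)=[\delta,\ad a]-\ad(\delta a)$. Then $\delta$ is a derivation if and only if $\partial\delta=0$. For $y=\pr\delta$ and $b\in\fg$ we have
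$$\tr\big((\partial\delta)(a)\circ\ad b\big)=\tr(\delta\circ\ad[a,b])-\kappa(\delta a,b)=\kappa([y,a]-\delta a,b).$$
This means that
$$\delta=\ad(\pr\delta)-\pr\circ\,\partial\delta.$$
As a function of $\delta$, this is an equality of endomorphisms of $\fg\otimes\fg^*$, built from $G$-maps between tilting modules. We apply $F$ and tensor with $Y$. The same formula then holds for all $\delta:\bg\to Y\otimes\bg$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $A$ be an algebra in $\cV$. By the definition of $\ell$, part (1) says that
\begin{equation}\label{eq:points}
\bG(A)\to\Hom(\bg^*,A),\qquad x\mapsto\pr(\Ad x-1),
\end{equation}
is a bijection. So $\Ad$ is injective on $\bG(A)$. By Corollary~\ref{cor:inf}, it takes values in $\Aut(\bg)_{\inf}(A)$.

Conversely, let $\theta$ be an automorphism of $A\otimes\bg$ which is the identity modulo a nilpotent ideal $I$. By \eqref{eq:points} there is $x\in\bG(A)$ with $\pr(\Ad x-1)=\pr(\theta-1)$. The morphism $x:B\to A$ sends the generators $\bg^*$ into $I$, so $\Ad x\equiv1$ modulo $I$. We show by induction on $j\ge1$ that $\theta\equiv\Ad x$ modulo $I^j$.

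The case $j=1$ has just been established. Assume the claim for $j$. Then $\delta=(\Ad x)^{-1}\theta-1$ is given by a morphism $\bg\to I^j\otimes\bg$. Since $1+\delta$ preserves the bracket and $I^{2j}\subset I^{j+1}$, the induced morphism
$$\delta':\bg\to(I^j/I^{j+1})\otimes\bg$$
is a derivation. Modulo $I^{j+1}$ we have $\delta\equiv(\Ad x)\delta=\theta-\Ad x$, so $\pr\delta'=0$ by the choice of $x$. Lemma~\ref{lem:der} gives $\delta'=0$, which is the claim for $j+1$. As $I$ is nilpotent, $\theta=\Ad x$.

Finally, $\Ad\circ\,\varepsilon$ is the canonical action on $\bg$, by the definition of $\varepsilon$.
\end{proof}

\subsection{The centre}\label{sec:centre}
The last part of Theorem~\ref{thm:main} is the counterpart for group schemes of the decomposition of categories in \cite[Theorem~1(6)]{Ne}. We prove it directly.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
For a character $\nu$ of $Z$, let $k[G]_\nu$ be the subcoalgebra of functions with $f(zx)=\nu(z)f(x)$ for all $z\in Z$. This gives an algebra grading $B=\bigoplus_\nu B_\nu$ by subcoalgebras, with $B_0=\Phi(k[G/Z])$. By Corollary~\ref{cor:inf}, the elements of $\Hom(\unit,B_0)$ with counit $1$ form a group $\Gamma$ whose exponent is a power of $p$. The same holds for $B_0\otimes B_0$.

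Choose a class function $f_\nu\in k[G]_\nu$ with $f_\nu(1)=1$. For instance, take the average over the $W$-orbit of a weight which restricts to $\nu$, which is possible as $p\nmid|W|$. The $|Z|$-th power of $\bar f_\nu$ lies in $\Gamma$, where it has a $|Z|$-th root. Dividing $\bar f_\nu$ by this root, we obtain a unit $u_\nu\in\Hom(\unit,B_\nu)$ with counit $1$ and of finite order prime to $p$.

These properties determine $u_\nu$, since the quotient of two such elements lies in $\Gamma$. Hence $u_\nu u_{\nu'}=u_{\nu+\nu'}$. The same argument in $B\otimes B$ shows that the coproduct of $u_\nu$ is $u_\nu\otimes u_\nu$. Since $B_\nu=u_\nu B_0$, we obtain an isomorphism of Hopf algebras $k[Z]\otimes B_0\to B$. Part (2), applied to $G/Z$, now gives $\bG\cong Z\times\Aut(\bg)_{\inf}$.

We have $\phi(-1)\in Z$, because the $SL_2$-weights of $\fg$ are even. By the uniqueness above, $\varepsilon^*u_\nu$ is the element of $\Hom(\unit,\Phi(k[SL_2]))$ attached to the character $\nu\circ\phi$ of $\{\pm1\}$. This is the statement about $\varepsilon$.
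\end{proof}

\subsection{Dimensions}
We conclude with the size of $\bG$, in the range where $\fg$ is semisimple over $SL_2$. The use of Hermite reciprocity below follows \cite[\S3.2]{CFNO}, where it gives the top degree of the symmetric algebra of $\Sigma(L_m)$.

\begin{corollary}
Assume that $p\ge2h-1$, and let $r$ be the rank of $G$. Then
$$\sum_{j\ge0}\FPdim(\Sym^j\bg^*)\,t^j\;=\;\left(\frac{1-t^N}{1-t}\right)^{r}\prod_{\alpha\in R}\frac{1}{1-q^{2\hgt\alpha}\,t}.$$
In particular, $\Sym\bg^*$ has top degree $rp^n-\dim G$, and
$$\FPdim\cO(\bG)\;=\;\frac{|Z|\,p^{nr}}{\prod_{\alpha>0}4\sin^2(\pi\hgt(\alpha)/p^n)}.$$
\end{corollary}
\begin{proof}
The tilting $SL_2$-module $\fg^*$ has even weights less than $p$, so it is a sum of $r$ modules $L_m$ with $m$ even. These $m$ are twice the exponents of $G$, so $2\le m<p$. Fix one of them, let $0\le j\le N-m$, and put $M=\Sym^jL_m$ and $St=T_{p^{n-1}-1}$.

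By Hermite reciprocity \cite[Theorem~2.1]{RS}, we have $M\cong\wedge^m\nabla_{j+m-1}$, which is a summand of $\nabla_{j+m-1}^{\otimes m}$. The module $\nabla_i\otimes St$ is tilting for $i<N$, by \cite[Lemma~3.3]{BEO} and (a). Since $St$ is a summand of $St^{\otimes3}$, it follows that $M\otimes St$ is tilting.

Let $U_\bullet\to M$ be a resolution as in (b). It splits after tensoring with $St$, and $\Sigma(St)\ne0$. So the only homology of $\Sigma(U_\bullet)$ is $\Phi(M)$ in degree zero. Proposition~\ref{prop:sym} and \eqref{eq:FP} give $\FPdim\Sym^j\Sigma(L_m)=c_j$, where for all $j\ge0$ we put
$$c_j=(\ch\Sym^jL_m)(q)=\prod_{i=1}^m\frac{\sin(\pi(j+i)/N)}{\sin(\pi i/N)}.$$
We have $c_j=0$ for $N-m\le j<N$, and $c_{j+N}=c_j$ because $m$ is even. In particular $\Sym\Sigma(L_m)$ vanishes in degree $N-m$, and hence in all higher degrees. Its series is therefore
$$\sum_{j<N}c_jt^j=(1-t^N)\sum_{j\ge0}c_jt^j=(1-t^N)\prod_{i=0}^m(1-q^{m-2i}t)^{-1}.$$
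The product over the $r$ summands is the first formula. The other statements follow by taking its degree and its value at $t=1$, and applying Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{CFNO}

\bibitem[AP]{AP} H.H.~Andersen, J.~Paradowski: Fusion categories arising from semisimple Lie algebras. Comm. Math. Phys. 169 (1995), 563--588.

\bibitem[BR]{BR} P.~Bardsley, R.W.~Richardson: \'Etale slices for algebraic transformation groups in characteristic $p$. Proc. London Math. Soc. 51 (1985), 295--317.

\bibitem[BBM]{BBM} A.~Beilinson, R.~Bezrukavnikov, I.~Mirkovi\'c: Tilting exercises. Mosc. Math. J. 4 (2004), 547--557.

\bibitem[BE]{BE} D.~Benson, P.~Etingof: Symmetric tensor categories in characteristic 2. Adv. Math. 351 (2019), 967--999.

\bibitem[BEO]{BEO} D.~Benson, P.~Etingof, V.~Ostrik: New incompressible symmetric tensor categories in positive characteristic. Duke Math. J. 172 (2023), 105--200.

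\bibitem[Co1]{Co1} K.~Coulembier: Monoidal abelian envelopes. Compos. Math. 157 (2021), 1584--1609.

\bibitem[Co2]{Co2} K.~Coulembier: On geometrically reductive tensor categories. arXiv:2605.19167.

\bibitem[CEH]{CEH} K.~Coulembier, I.~Entova-Aizenbud, T.~Heidersdorf: Monoidal abelian envelopes and a conjecture of Benson and Etingof. Algebra Number Theory 16 (2022), 2099--2117.

\bibitem[CEN]{CEN} K.~Coulembier, P.~Etingof, J.~Newton: Finite symmetric algebras in tensor categories and Verlinde categories of algebraic groups. Adv. Math. 483 (2025), 110677.

\bibitem[CF]{CF} K.~Coulembier, J.~Flake: The Benson--Etingof--Ostrik conjecture for finite tensor categories. arXiv:2610.04096.

\bibitem[CFNO]{CFNO} K.~Coulembier, J.~Flake, J.~Newton, V.~Ostrik: Maximal nilpotence for higher Verlinde categories. arXiv:2611.14810.

\bibitem[DP]{DP} C.~De Concini, C.~Procesi: A characteristic free approach to invariant theory. Adv. Math. 21 (1976), 330--354.

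\bibitem[De]{De} P.~Deligne: Cat\'egories tannakiennes. The Grothendieck Festschrift, Vol.~II, Progr. Math. 87, Birkh\"auser, 1990, 111--195.

\bibitem[FP]{FP} E.M.~Friedlander, B.J.~Parshall: Cohomology of Lie algebras and algebraic groups. Amer. J. Math. 108 (1986), 235--253.

\bibitem[GK]{GK} S.~Gelfand, D.~Kazhdan: Examples of tensor categories. Invent. Math. 109 (1992), 595--617.

\bibitem[GM]{GM} G.~Georgiev, O.~Mathieu: Fusion rings for modular representations of Chevalley groups. Contemp. Math. 175 (1994), 89--100.

\bibitem[Ha]{Ha} W.J.~Haboush: Reductive groups are geometrically reductive. Ann. of Math. 102 (1975), 67--83.

\bibitem[Ja]{Ja} J.C.~Jantzen: Representations of algebraic groups. Second edition, Math. Surveys Monogr. 107, Amer. Math. Soc., 2003.

\bibitem[Na]{Na} M.~Nagata: Invariants of a group in an affine ring. J. Math. Kyoto Univ. 3 (1964), 369--377.

\bibitem[Ne]{Ne} J.~Newton: Higher Verlinde categories of reductive groups. arXiv:2601.11084.

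\bibitem[OA]{OA} OpenAI: Fiber functors for finite symmetric tensor categories in positive characteristic. Preprint, 2026, github.com/openai/math.

\bibitem[RS]{RS} C.~Raicu, S.V~Sam: Hermite reciprocity and Schwarzenberger bundles. Commutative algebra, Springer, 2021, 689--721.

\bibitem[SS]{SS} T.A.~Springer, R.~Steinberg: Conjugacy classes. Seminar on algebraic groups and related finite groups, Lecture Notes in Math. 131, Springer, 1970, 167--266.

\bibitem[St]{St} R.~Steinberg: Regular elements of semisimple algebraic groups. Publ. Math. IH\'ES 25 (1965), 49--80.

\bibitem[SSL]{SSL} Strongly semisimple Lie algebras in $\Ver_p$. Preprint, arXiv:2612.20159.

\bibitem[Ve]{Ve} S.~Venkatesh: Harish-Chandra pairs in the Verlinde category in positive characteristic. Int. Math. Res. Not. IMRN (2023).

\end{thebibliography}

\end{document}
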